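\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RT}{\mathcal{RT}}
\newcommand{\QRT}{\mathcal{QRT}}


\begin{document}

\title[From convex geometries to order types]
{From convex geometries to order types by a parity rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Wild proved that the order type of a planar point configuration
can be computed from its convex geometry and the circular order of its extreme
points. We derive their theorem from one parity rule on four points, and recover
the equivalence of the modified Edelman-Jamison problem with the order type
problem.
\end{abstract}

\maketitle

\section{Introduction}

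A \emph{convex geometry} is a finite set $J$ with a closure operator that has the
\emph{anti-exchange property}: if $x\neq y$ lie outside a closed set $A$, then
$x\in\overline{A\cup\{y\}}$ and $y\in\overline{A\cup\{x\}}$ do not both hold. In
the standard example $J$ is a set of points in Euclidean space, and
$\overline{A}$ consists of the points of $J$ in the convex hull of $A$. Edelman
and Jamison \cite{EdJa} asked which convex geometries arise in this way.

We are concerned with planar configurations in \emph{general position}, that is,
without three collinear points. Their \emph{order type}, which records the
orientation of every triple, carries more information than their convex
geometry. The main theorem of Adaricheva and Wild \cite[Theorem 6.3]{AW} says
that all the missing information lies in the clockwise order of the extreme
points, and that the order type can be recovered in polynomial time. They deduce
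that realizing a convex geometry with this order prescribed is NP-hard.
Configurations with one inner point had been studied by Edelman and Larman
\cite{EdLa}; see also \cite[Section 4.1]{PWW}. Later, Hoffmann and Merckx
\cite{HM} used allowable sequences to prove hardness when no order is prescribed.

The proof in \cite{AW}, the only one known to us, reconstructs the two sides of
the line through each pair of points. It has three cases, according to how many
of the two points are extreme. In each case the convex hull is dissected, and
the pieces are assigned to the two sides or are split further. This is done with
two necessary conditions, the carousel rule and the $3$-carousel rule, and with
the anti-exchange property.

Our proof of the theorem (Theorem \ref{main} below) needs no such dissection. By
parity, the orientations of three triples of a four-element set determine that
of the fourth, once we know whether the set is in convex position. This rule
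carries a single known orientation all the way around the convex hull. The
$3$-carousel rule and the anti-exchange property are not used, and of the
carousel rule we keep only the existence half.

That half, condition \eqref{fan} below, and the sign condition \eqref{root} are
taken from \cite{AW}. The parity rule itself is folklore. It is akin to the
defining property of two-graphs, which are likewise determined by their triples
through one point \cite{Se}. Aichholzer et al.\ use a similar rule for radial
orderings \cite[Section 2]{AKMPW}, and our final step, from the triples through
one extreme point to all triples, is essentially the well-known fact recalled in
\cite[Section 3.1]{AKMPW}. What we add is that the same rule also yields the
triples through an extreme point, and hence the whole theorem.

\section{Convex 4-geometries}

We follow the terminology of \cite{AW}. A \emph{circuit} of a convex geometry is
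a minimal set $C$ having an element $x$ with $x\in\overline{C\setminus\{x\}}$. In
a \emph{convex $4$-geometry} all circuits have four elements. Such a geometry is
presented as $(J,\RT)$, where $\RT$ lists its \emph{rooted triangles}: the pairs
$(T,x)$ with $|T|=3$ and $x\in\overline{T}\setminus T$. We call $x$ the
\emph{root} of $(T,x)$. The elements that are never roots form the
\emph{outermost layer} $L_0$. We assume $|J|\geq3$, since otherwise there are no
triples to orient.

By a \emph{configuration} we mean an injection $f:J\to\mathbb{R}^2$ whose image
is in general position. It \emph{realizes} $(J,\RT)$ if $\RT$ consists exactly of
the pairs $(T,x)$ for which $f(x)$ is interior to the triangle with vertex set
$f(T)$. In that case $f(L_0)$ is the vertex set of the convex hull of $f(J)$.

\section{Order types}

Write $J[3]$ for the set of ordered triples of distinct elements of $J$. The
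\emph{order type} of a configuration $f$ is the function $t_f:J[3]\to\{1,-1\}$
equal to $1$ on anticlockwise triples and to $-1$ on clockwise ones. It is
\emph{alternating}: interchanging two arguments changes its sign.

For any alternating $t:J[3]\to\{1,-1\}$, let $\QRT(t)$ be the set of its
\emph{quasi rooted triangles}, that is, of the pairs $(\{x,y,z\},w)$ with
$x,y,z,w$ distinct and
\begin{equation}\label{root}
t(x,y,z)=t(w,y,z)=t(x,w,z)=t(x,y,w).
\end{equation}
Since $t$ is alternating, this does not depend on the order of $x,y,z$.

\begin{df}\label{assoc}
An \emph{instance} is a convex $4$-geometry $(J,\RT)$ together with a circular
order $a_1,\dots,a_n$ of $L_0$, indices being read modulo $n$. An alternating
function $t:J[3]\to\{1,-1\}$ is \emph{associated} with the instance if
\begin{enumerate}
\item[(i)] $\QRT(t)=\RT$;
\item[(ii)] $t$ \emph{supports} the order: $t(a_i,a_j,a_k)=-1$ for
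$1\leq i<j<k\leq n$;
\item[(iii)] $t(a_i,a_{i+1},x)=-1$ for all $i$ and all $x\notin L_0$.
\end{enumerate}
\end{df}

These conditions can be tested directly in time $O(|J|^4)$.

\section{Complexity of the modified Edelman-Jamison problem}

The two problems compared in \cite{AW} are the following.

\begin{pbm}[The Order Type Problem]
Given $t:J[3]\to\{1,-1\}$, decide whether $t=t_f$ for some configuration $f$.
\end{pbm}

\begin{pbm}[The modified Edelman-Jamison Problem]
Given an instance, decide whether it has a \emph{solution}, that is, a
realization $f$ of $(J,\RT)$ in which $f(a_1),\dots,f(a_n)$ go clockwise around
the convex hull.
\end{pbm}

\begin{thm}[Adaricheva and Wild]\label{main}
Given an instance, one can in time $O(|J|^4)$ either establish that it has no
solution, or compute a function $t^*$ which is the unique function associated
with it. In the latter case, a configuration $f$ is a solution if and only if
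$t_f=t^*$.
\end{thm}

In particular, the order type of every solution is weakly equivalent to $t^*$
(equal up to relabeling and a global sign), which is the form of the conclusion
in \cite{AW}. The proof uses two lemmas. The first only unwinds the definitions,
and the second is the parity rule.

\begin{lm}\label{solution}
A configuration $f$ is a solution if and only if $t_f$ is associated with the
instance.
\end{lm}

\begin{proof}
Barycentric coordinates are ratios of signed areas, so \eqref{root} for $t_f$
says that $f(w)$ has three positive coordinates with respect to
$f(x),f(y),f(z)$. Thus (i) says that $f$ is a realization. Given this, (ii) says
that the vertices $f(a_1),\dots,f(a_n)$ of the convex hull come in clockwise
order. Then (iii) holds too, since inner points lie to the right of every side
directed clockwise.
\end{proof}

\begin{lm}[Parity rule]\label{parity}
Let $t$ be alternating. Four distinct elements $x,y,z,w$ form a quasi rooted
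triangle of $t$, for some choice of the root, if and only if
\[
t(x,y,z)\,t(w,y,z)\,t(x,w,z)\,t(x,y,w)=1.
\]
\end{lm}

\begin{proof}
Put
\[
s_w=-t(x,y,z),\quad s_x=t(w,y,z),\quad s_y=t(x,w,z),\quad s_z=t(x,y,w).
\]
Condition \eqref{root} for the root $w$ reads $-s_w=s_x=s_y=s_z$. Interchanging
$w$ and $x$ in \eqref{root}, we get $s_x=-s_w=-s_y=-s_z$ for the root $x$, and
cyclically for $y$ and $z$. So an element is a root exactly when its sign differs
from the other three. Such an element exists if and only if $s_ws_xs_ys_z=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First test whether
\begin{equation}\label{fan}
\text{for all $y\notin L_0$ and $x\neq y$ there is $i$ with }
(\{x,a_i,a_{i+1}\},y)\in\RT.
\end{equation}
This is necessary for a solution to exist: take the side $a_ia_{i+1}$ where the
ray from $x$ through $y$ leaves the convex hull. So we may assume \eqref{fan}.

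Suppose that $t$ is associated with the instance. We compute $t$ from the input.
Call a three-element set \emph{known} once $t$ has been computed on one, and
hence on each, of its orderings. By (ii) and (iii), the triples contained in
$L_0$ and all triples $\{a_i,a_{i+1},x\}$ are known from the start. By (i) and
Lemma \ref{parity}, the product of the four signs on a four-element set can be
read from $\RT$. Therefore:
\begin{equation}\tag{P}\label{P}
\text{if three triples of a four-element set are known, so is the fourth.}
\end{equation}

Fix $y\notin L_0$ and $x\neq y$, and take $i$ as in \eqref{fan}. By (i) and
\eqref{root} we have $t(x,a_i,y)=t(x,a_i,a_{i+1})$, so $\{x,y,a_i\}$ is known.
Now let $a,a'\in L_0\setminus\{x\}$ be neighbors in the circular order. As
$\{x,a,a'\}$ and $\{y,a,a'\}$ are known, \eqref{P} gives
\[
\{x,y,a\}\text{ is known}\quad\Longrightarrow\quad\{x,y,a'\}\text{ is known}.
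\]
A cycle with at most one vertex removed is connected. Hence, walking from $a_i$,
we learn $\{x,y,a\}$ for every $a\in L_0\setminus\{x\}$.

Thus every triple that meets $L_0$ is known. Any other triple $\{x,y,z\}$ becomes
known on applying \eqref{P} to $\{a_1,x,y,z\}$.

This computation takes $O(|J|^3)$ look-ups in a table of $\RT$, and it can be run
whether or not an associated function exists. Run it, keeping the first value
found for each triple, and call the resulting alternating function $t^*$. We have
shown that no function other than $t^*$ can be associated with the instance. Test
whether $t^*$ is. By Lemma \ref{solution}, if it is not, there is no solution;
and if it is, the solutions are the configurations $f$ with $t_f=t^*$.
\end{proof}

\begin{rmk}
Written out, a step of the walk says that $t(x,y,a')=-t(x,y,a)$ exactly when
$\{x,y,a,a'\}$ is a circuit. In a solution, this means that the line $xy$ crosses
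the side $aa'$ exactly when these four points are not in convex position.
\end{rmk}

We finish with the consequence drawn in \cite[Corollary 6.9]{AW}. As usual, an
input that is not of the required form counts as negative. This causes no
ambiguity when a list $\RT$ of pairs $(T,x)$ fails to describe a convex
$4$-geometry: such a list has no realization, and the arguments above apply to
arbitrary lists.\footnote{If desired, such lists can be discarded beforehand in
polynomial time by Dietrich's axiom; see \cite{D} and
\cite[Proposition 2.1]{AW}.}

\begin{cor}
The modified Edelman-Jamison Problem and the Order Type Problem reduce to each
other in polynomial time. Hence the former is NP-hard.
\end{cor}

\begin{proof}
Theorem \ref{main} either refutes an instance or turns it into a function $t^*$
whose realizing configurations are the solutions of the instance.

Conversely, let $t:J[3]\to\{1,-1\}$ be given. Check that $t$ is alternating, and
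put $\RT=\QRT(t)$. Check that the pairs $(a,b)$ with $t(a,b,x)=-1$ for all
$x\neq a,b$ form a directed cycle with vertex set $L_0$, and that $t$ is
associated with the instance given by $\RT$ and this cycle. Then apply Theorem
\ref{main}. If $t=t_f$, these pairs are the clockwise sides of the convex hull
and $f$ is a solution, so all checks succeed and the instance is not refuted.
Hence, if a check fails or the instance is refuted, $t$ is not an order type.
Otherwise $t=t^*$ by uniqueness, and the solutions of the instance are exactly
the configurations with order type $t$.

The last assertion follows because the Order Type Problem is NP-hard
\cite{Mn,Sh}.
\end{proof}

Both reductions leave the set of realizing configurations unchanged, so they
apply equally to the task of finding one.

\end{document}
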